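\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The spectral radius, the maximum degree and the epidemic threshold of irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A widely used heuristic places the threshold $\beta_c$ of the SIS epidemic (the contact process) on a graph at $1/\lambda_1$, where $\lambda_1$ is the spectral radius. For every graph with $n$ vertices, maximum degree $\Delta$ and $\lambda_1\geq C\log^2 n$, we prove that
\begin{equation*}
\beta_c\lambda_1=1+O\left(\frac{\sqrt{\Delta\log n}}{\lambda_1}\right).
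\end{equation*}
Every large complete bipartite graph attains this order of error. Whenever $\lambda_1^2/(\Delta\log n)\to\infty$, the extinction time jumps from logarithmic to superpolynomial at the infection rate $(1+o(1))/\lambda_1$. No regularity, expansion or randomness of the graph is assumed.
\end{abstract}

\section{Preliminaries}

Throughout, $G$ is a finite simple graph with $n$ vertices and at least one edge. We write $A$ for its adjacency matrix, $N(v)$ for the neighbourhood of a vertex $v$, $d_v$ for its degree and $\Delta$ for the maximum degree. The largest eigenvalue of a symmetric matrix $M$ is $\lambda_1(M)$, and $\lambda_1=\lambda_1(A)$ is the spectral radius of $G$. Norms are Euclidean and logarithms are natural. The letters $c$ and $C$ denote positive absolute constants, which may change between statements.

Every graph satisfies $\sqrt{\Delta}\leq\lambda_1\leq\Delta$. The upper end of this range is now well understood. Cioab\u{a} \cite{Cio} proved that $\Delta-\lambda_1>1/(nD)$ for a connected irregular graph of diameter $D$. The asymptotics of the smallest gap for fixed $\Delta$, conjectured by Liu \cite{Liu}, were established in \cite{CS,Zhu}. One reason given in \cite{Cio} for studying $\lambda_1$ is its role in models of virus propagation. Here we justify that role for irregular graphs. What matters is how far $\lambda_1$ lies above $\sqrt{\Delta}$.

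The \emph{SIS epidemic}, or \emph{contact process}, with infection rate $\beta>0$ is a Markov chain $(\xi_t)_{t\geq 0}$ whose state is the set of infected vertices. An infected vertex recovers at rate $1$. A healthy vertex $v$ becomes infected at rate $\beta y_v(\xi_t)$, where
$$
y_v(\xi)=|N(v)\cap\xi|.
$$
We start with all vertices infected and let $\tau$ be the first time at which $\xi_t=\emptyset$. The process is stochastically increasing in $\beta$, in the graph and in the initial set (see Liggett \cite{Lig}).

Using an independence approximation, Wang, Chakrabarti, Wang and Faloutsos \cite{WCWF} predicted that on an arbitrary network the infection changes from short-lived to long-lived at $\beta=1/\lambda_1$. Van Mieghem, Omic and Kooij \cite{VOK} developed this mean-field theory in continuous time. Ganesh, Massouli\'e and Towsley \cite{GMT} proved one half of the prediction: if $\beta\lambda_1<1$, then
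\begin{equation}\label{sub}
\PP(\tau>t)\leq ne^{-(1-\beta\lambda_1)t}
\qquad\text{and}\qquad
\E\tau\leq\frac{1+\log n}{1-\beta\lambda_1}.
\end{equation}

The closest earlier result on the other half is also in \cite{GMT}. It gives long survival when $1/\beta$ is smaller than the edge expansion of small sets. This expansion is at most the minimum degree, so the criterion matches \eqref{sub} only if some subgraph has minimum degree $(1-o(1))\lambda_1$. More is known for special families, including stars and power-law graphs \cite{BBCS,CD,GMT}, weighted complete graphs \cite{Pet} and sparse random graphs \cite{BNNS}. The results for general connected graphs in \cite{MMVY,SV} require $\beta$ to exceed the critical value of the infinite path, which is a constant. The prediction is known to fail for stars, and localization of the principal eigenvector has been discussed as an obstruction to it \cite{GDOM}.

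We prove the second half of the prediction, with an optimal error term. For every graph and every $0<\epsilon\leq1$, if $\beta\geq(1+\epsilon)/\lambda_1$, then
\begin{equation}\label{main}
\PP(\tau\leq t)\leq Cn^3(1+t)\exp\left(-c\epsilon^2\frac{\lambda_1^2}{\Delta}\right).
\end{equation}
Thus $1/\lambda_1$ is a sharp threshold as soon as $\lambda_1^2/(\Delta\log n)\to\infty$. Neither this condition nor the order of the exponent in \eqref{main} can be improved. We know of no earlier theorem that identifies the threshold asymptotically under a hypothesis on $n$, $\Delta$ and $\lambda_1$ alone. Section 2 proves a survival criterion in terms of the individual degrees, Section 3 deduces \eqref{main} and locates the threshold, and Section 4 shows that the results are sharp.

Comparing the contact process with a system whose means evolve linearly goes back to Griffeath \cite{Gri}. Our main tool, Lemma \ref{key}, comes from maximizing a Rayleigh quotient with a cubic term added. It is modelled on the stability of ground states of nonlinear Schr\"odinger equations \cite{Wei}. It also resembles the way Koml\'os and Szemer\'edi \cite{KS} find an expander by maximizing a perturbed density. We use no results from these three papers.

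\section{The extinction time and the degrees}

Let $Q$ be the diagonal matrix with entries $\sqrt{d_v}$. For $s>0$, put
$$
\Lambda_s=\lambda_1(A-sQ).
$$
All our lower bounds on $\tau$ come from the next theorem.

\begin{theorem}\label{degrees}
If $s>0$ and $\beta\Lambda_s\geq1$, then for every $t\geq0$,
$$
\PP(\tau\leq t)\leq Cn^3(1+t)e^{-cs^2}.
$$
\end{theorem}

The natural approach is to weight the infected vertices by the principal eigenvector. Their total weight tends to grow unless many infections are aimed at vertices that are already infected. In an irregular graph this can happen even when the total weight is small, because the infection may crowd into a region where the eigenvector is tiny. We prevent such crowding by raising the recovery rates. The following deterministic lemma chooses the new rates $r_v$ and the weights $x_v$.

\begin{lemma}\label{key}
There is an absolute constant $C_0$ with the following property. If $s>0$ and $\Lambda_s>0$, then there are a nonnegative unit vector $x$ and a diagonal matrix $R$ with entries $r_v$ such that, with $L=R-A$,
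\begin{enumerate}
\item[(i)] $r_v\geq\Lambda_s+\frac s2\sqrt{d_v}$ for all $v$;
\item[(ii)] $Lx=0$, and $x_v\leq\sqrt{d_v}/r_v\leq 2/s$ for all $v$;
\item[(iii)] $\sum_v(Lg)_v^2/r_v\leq2\ip{g}{Lg}$ for every vector $g$;
\item[(iv)] if $g$ is a unit vector orthogonal to $x$ and $z_v=\sqrt{x_v^2+g_v^2}$, then
$$
\sum_v r_vz_v^2\min(1,sz_v)\leq C_0\ip{g}{Lg}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu>0$ and $u\geq0$, define
$$
\rho_v=\nu+s\sqrt{d_v},\qquad
W_v(u)=\frac{s}{16}\min\left(\rho_vu,\,8\sqrt{d_v}\right).
$$
Each $W_v$ is continuous and nondecreasing, with values in $[0,\frac s2\sqrt{d_v}]$. Consider the continuously differentiable function
$$
F(f)=\ip{f}{(A-sQ)f}+\sum_v\int_0^{|f_v|}2uW_v(u)\,du.
$$
Its maximum on the unit sphere depends continuously on $\nu$ and lies in $[\Lambda_s,\lambda_1]$. Hence we can fix $\nu\in[\Lambda_s,\lambda_1]$ so that this maximum equals $\nu$. Let $x$ be a maximizer. Taking absolute values does not decrease $F$, so we may assume $x\geq0$.

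Write the Lagrange multiplier at $x$ as $\nu+\mu$, so that
$$
(Ax)_v-s\sqrt{d_v}\,x_v+W_v(x_v)x_v=(\nu+\mu)x_v.
$$
Multiplying by $x_v$, summing, and using $F(x)=\nu$ gives
\begin{equation}\label{mu}
\mu=\sum_v\int_0^{x_v}2u\bigl(W_v(x_v)-W_v(u)\bigr)\,du\geq0.
\end{equation}
Set $r_v=\rho_v+\mu-W_v(x_v)$. Then $Lx=0$, (i) holds, and
\begin{equation}\label{compare}
\rho_v/2\leq r_v\leq\rho_v+\mu.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{row}
|(Af)_v|\leq\sqrt{d_v}\,\|f\|
\end{equation}
for every $f$. Taking $f=x$ completes the proof of (ii).

For a unit vector $f$, the inequality $F(f)\leq\nu$ and the identity \eqref{mu} yield
\begin{align}
\ip{f}{Lf}&=\nu+\mu-\ip{f}{(A-sQ)f}-\sum_vW_v(x_v)f_v^2\notag\\
&\geq\sum_v\int_{x_v}^{|f_v|}2u\bigl(W_v(u)-W_v(x_v)\bigr)\,du.\label{bregman}
\end{align}
Every term of the last sum is nonnegative, so $L$ is positive semidefinite. Applying this to $|f|$ shows that $R+A$ is positive semidefinite too. Thus the eigenvalues of $M=R^{-1/2}LR^{-1/2}$ lie in $[0,2]$. It follows that $2M-M^2$ is positive semidefinite, which is (iii).

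To prove (iv), put $\mathcal E=\ip{g}{Lg}$ and let $B$ be the set of vertices with $|g_v|>2\sqrt{d_v}/r_v$. For $v\in B$ we have $z_v^2\leq\frac54g_v^2$ by (ii), and $|(Lg)_v|\geq r_v|g_v|/2$ by \eqref{row}. Therefore (iii) gives
\begin{equation}\label{big}
\sum_{v\in B}r_vz_v^2\leq10\,\mathcal E.
\end{equation}

For $v\notin B$ we have $\rho_vz_v\leq2\sqrt5\sqrt{d_v}$, so $W_v(u)=s\rho_vu/16$ on $[0,z_v]$. Apply \eqref{bregman} to the unit vector $f=x\cos\varphi+g\sin\varphi$. Its left side is $\mathcal E\sin^2\varphi$. Since $|f_v|\leq z_v$, the term of a vertex $v\notin B$ equals
$$
\frac{s\rho_v}{48}(|f_v|-x_v)^2(2|f_v|+x_v)\geq\frac{s\rho_v}{48}\bigl||f_v|-x_v\bigr|^3.
$$
Now $f_v=z_v\cos(\varphi-\varphi_v)$ for some angle $\varphi_v$. So $|f_v|\geq\sqrt3z_v/2$ on one third of the circle, and $|f_v|\leq z_v/2$ on another third. On at least one of these two sets, $\bigl||f_v|-x_v\bigr|\geq z_v/6$. Averaging over $\varphi$ gives
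\begin{equation}\label{small}
s\sum_{v\notin B}\rho_vz_v^3\leq C\mathcal E.
\end{equation}

For every vertex, $\rho_vx_v\leq2\sqrt{d_v}$, so \eqref{mu} becomes $\mu=\frac{s}{48}\sum_v\rho_vx_v^3$. Moreover, $s\rho_vx_v^3\leq4r_vz_v^2$. Using \eqref{big} on $B$ and \eqref{small} outside $B$, we get $\mu\leq C\mathcal E$. Finally, \eqref{compare} and $\sum_vz_v^2=2$ imply
$$
\sum_vr_vz_v^2\min(1,sz_v)\leq\sum_{v\in B}r_vz_v^2+s\sum_{v\notin B}\rho_vz_v^3+2\mu\leq C_0\mathcal E.
$$
This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
We may delete isolated vertices, since this does not change the positive number $\Lambda_s$. The assertion is trivial for $s<40$ if $C$ is large enough. If $s\geq40$ and $\beta>1$, then $\Lambda_{s/2}\geq\Lambda_s+s/2\geq1$, and by monotonicity we may replace $(\beta,s)$ by $(1,s/2)$. It therefore suffices to treat $\beta\leq1$ and $s\geq20$. Also $s^2<n$, because $\Lambda_s>0$ and the Laplacian matrix $Q^2-A$ is positive semidefinite.

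Speed up time by the factor $1/\beta\geq1$, which does not increase $\tau$. A healthy vertex $v$ now becomes infected at rate $y_v$, and an infected vertex recovers at rate $1/\beta\leq\Lambda_s$.

Take $x$, $r_v$ and $L$ from Lemma \ref{key}. Fix an absolute constant $\theta>0$ with
\begin{equation}\label{theta}
\theta\leq\frac1{200},\qquad\theta\left(8\sqrt{2C_0}+52C_0\right)\leq\frac12,
\end{equation}
and put $\gamma=\theta s$. By (ii), $\gamma x_v\leq2\theta$ and $\gamma r_vx_v\leq\theta s\sqrt{d_v}$.

\medskip\noindent\emph{An auxiliary process.}
For a set $\eta$ of vertices, let $m(\eta)=\sum_{v\in\eta}x_v$. Call $\eta$ \emph{good} if
$$
\eta\neq\emptyset,\qquad m(\eta)\leq4\gamma,\qquad y_v(\eta)\leq\frac s4\sqrt{d_v}\quad\text{for all }v.
$$
Let $\sigma(\eta)=1$ if $m(\eta)>\gamma$, and $\sigma(\eta)=-1$ otherwise. Define a Markov chain $(\eta_t)$ as follows. The set $\eta_0$ contains each vertex $v$ independently with probability $\gamma x_v$. States that are not good are absorbing. In a good state $\eta$, a vertex $v\notin\eta$ is added at rate $y_v(\eta)$, and a vertex $v\in\eta$ is removed at rate
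$$
k_v(\eta)=r_v\bigl(1+\sigma(\eta)\gamma x_v\bigr)-y_v(\eta).
$$
By (i), $\Lambda_s\leq k_v(\eta)\leq\frac32r_v$ in every good state.

Let $\zeta$ be the first time at which $\eta_t$ is not good. Since $k_v\geq1/\beta$ and $y_v$ is increasing, the standard monotone coupling keeps $\eta_t\subseteq\xi_t$ for $t<\zeta$. Hence $\tau\geq\zeta$, and it is enough to bound $\PP(\zeta\leq t)$.

For a vector $g$ with entries in $[-\frac12,\frac12]$, put $\Pi_g(\eta)=\prod_{v\in\eta}(1+g_v)$. By independence,
\begin{equation}\label{initial}
\E\,\Pi_g(\eta_0)=\prod_v(1+\gamma x_vg_v)\leq e^{\gamma\ip{x}{g}}.
\end{equation}
Let $\mathcal G$ be the generator of the chain. Since $\sum_vy_v(\eta)g_v=\sum_{v\in\eta}(Ag)_v$, in every good state we have
\begin{align}
\frac{\mathcal G\Pi_g}{\Pi_g}
&=\sum_{v\notin\eta}y_vg_v-\sum_{v\in\eta}\frac{k_vg_v}{1+g_v}
=\sum_{v\in\eta}\left((Ag)_v-(y_v+k_v)g_v+\frac{k_vg_v^2}{1+g_v}\right)\notag\\
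&\leq\sum_{v\in\eta}\Bigl(-(Lg)_v-\sigma\gamma r_vx_vg_v+3r_vg_v^2\Bigr).\label{generator}
\end{align}

\medskip\noindent\emph{The total weight.}
Let $j\in\{1,-1\}$ and take $g=j\gamma x/3$. If $\sigma(\eta)=j$, the right side of \eqref{generator} vanishes. If $\sigma(\eta)=-j$, it is at most $\gamma^2\sum_vr_vx_v^2=\gamma^2\ip{x}{Ax}\leq n^2$, and in this case $\Pi_g(\eta)\leq e^{j\gamma m(\eta)/3}\leq e^{j\gamma^2/3}$. Dynkin's formula and \eqref{initial} give
$$
\E\,\Pi_g(\eta_t)\leq(1+n^2t)e^{j\gamma^2/3}.
$$
For $j=-1$ we use $\Pi_g(\emptyset)=1$. For $j=1$ we use $\Pi_g(\eta)\geq e^{\gamma m(\eta)/6}$. Markov's inequality then shows that
\begin{equation}\label{weight}
\PP\bigl(\eta_t=\emptyset\ \text{ or }\ m(\eta_t)>4\gamma\bigr)\leq2(1+n^2t)e^{-\gamma^2/3}.
\end{equation}

\medskip\noindent\emph{A differential equation.}
It remains to bound the probability that $y_w>\frac s4\sqrt{d_w}$ for a given vertex $w$. This is impossible unless $\sqrt{d_w}>s/4$, which we now assume. Let $u$ be the vector equal to $\gamma/\sqrt{d_w}$ on $N(w)$ and to $0$ elsewhere. Then $\|u\|=\gamma$ and $0\leq u_v\leq4\theta$.

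Define a vector $g(t)$ and a number $\alpha(t)$ by
\begin{equation}\label{ode}
g'=-Lg+q-\alpha'x,\qquad\alpha'=\ip{q}{x},
\end{equation}
where
$$
q_v=|g_v|\Bigl(|(Lg)_v|+2r_v\bigl(3|g_v|+\gamma x_v\bigr)\Bigr).
$$
The initial values are $\alpha(0)=\ip{u}{x}\in[0,\gamma]$ and $g(0)=u-\alpha(0)x$. The right sides are locally Lipschitz in $g$. The function $\alpha$ is nondecreasing, and $g(t)$ remains orthogonal to $x$. We claim that the solution exists for all $t\geq0$ and satisfies
\begin{equation}\label{claim}
\max_v|g_v(t)|<8\theta,\qquad\alpha(t)-\alpha(0)\leq\gamma.
\end{equation}

This is clear if $g(0)=0$. Otherwise $g$ never vanishes, by uniqueness. Let $[0,t_1)$ be the maximal interval on which the solution exists and satisfies $\|g\|<2\gamma$ and $\max_v|g_v|<8\theta$. Both inequalities hold at time $0$. On this interval put
$$
\ell=\|g\|,\qquad\mathcal E=\ip{g}{Lg},\qquad z_v=\sqrt{x_v^2+g_v^2/\ell^2},\qquad S=\sum_vr_vz_v^2\min(1,sz_v).
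$$
By (iv), $S\leq C_0\mathcal E/\ell^2$. Since $|g_v|\leq\ell z_v\leq2\theta sz_v$ and $x_v\leq z_v$, we also have
$$
|g_v|\leq8\theta\min(1,sz_v),\qquad3|g_v|+\gamma x_v\leq26\theta\min(1,sz_v).
$$
The Cauchy--Schwarz inequality, (iii) and \eqref{theta} now give
$$
\ip{q}{z}\leq8\theta\sqrt S\left(\sum_v\frac{(Lg)_v^2}{r_v}\right)^{1/2}+52\theta\ell S
\leq\theta\left(8\sqrt{2C_0}+52C_0\right)\frac{\mathcal E}{\ell}\leq\frac{\mathcal E}{2\ell}.
$$
Consequently $\alpha'\leq\mathcal E/(2\ell)$ and $\ell\ell'=-\mathcal E+\ip{q}{g}\leq-\mathcal E/2$. Thus $\ell'\leq-\alpha'\leq0$. As $\ell(0)\leq\gamma$, we obtain $\ell\leq\gamma$ and $\alpha-\alpha(0)\leq\gamma$ on $[0,t_1)$.

The vector $p=g+\alpha x$ satisfies $p'=-Lp+q$, with $p(0)=u\geq0$ and $q\geq0$. The matrices $e^{-tL}$ have nonnegative entries, so $p\geq0$. Hence $g_v\geq-2\gamma x_v\geq-4\theta$.

Suppose that $t_1$ is finite. The solution is bounded, so it extends past $t_1$. By what we have shown, some vertex $v$ must have $g_v(t_1)=8\theta$ and $g_v'(t_1)\geq0$. At that time \eqref{row} and (ii) give $(Ag)_v\leq\gamma\sqrt{d_v}\leq2\theta r_v$, so $(Lg)_v\geq6\theta r_v$. Then
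$$
g_v'\leq-(1-8\theta)(Lg)_v+416\theta^2r_v\leq\theta r_v(464\theta-6)<0,
$$
a contradiction. This proves \eqref{claim}.

\medskip\noindent\emph{The number of infected neighbours.}
By \eqref{ode} and $|g_v|\leq\frac12$,
$$
\frac{g_v'}{1+g_v}=-(Lg)_v+\frac{g_v(Lg)_v+q_v-\alpha'x_v}{1+g_v}
\geq-(Lg)_v+\gamma r_vx_v|g_v|+3r_vg_v^2-2\alpha'x_v.
$$
Put $\Psi_t(\eta)=e^{8\gamma\alpha(t)}\Pi_{g(t)}(\eta)$. Summing the last inequality over $v\in\eta$, and using \eqref{generator} and $m(\eta)\leq4\gamma$, we find that $\mathcal G\Psi_t\leq\partial_t\Psi_t$ in every good state. So for fixed $t$, the process $\Psi_{t-t'}(\eta_{t'})$, $0\leq t'\leq t$, stopped at $t'=\zeta$, is a nonnegative supermartingale. Since $g(t)$ is orthogonal to $x$, \eqref{initial} and \eqref{claim} give
$$
\E\bigl[\Pi_{g(0)}(\eta_t)\,;\ \zeta>t\bigr]\leq e^{8\gamma(\alpha(t)-\alpha(0))}\,\E\,\Pi_{g(t)}(\eta_0)\leq e^{8\gamma^2}.
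$$
If $\eta$ is good and $y_w(\eta)\geq\frac s5\sqrt{d_w}$, then
$$
\log\Pi_{g(0)}(\eta)\geq\sum_{v\in\eta}\left(\frac{u_v}2-2\alpha(0)x_v\right)\geq\frac{\gamma s}{10}-8\gamma^2\geq12\gamma^2.
$$
Hence, for every $t\geq0$,
\begin{equation}\label{near}
\PP\left(\zeta>t,\ y_w(\eta_t)\geq\tfrac s5\sqrt{d_w}\right)\leq e^{-\gamma^2}.
\end{equation}

A jump changes $y_w$ by at most $1$, and $s\geq20$. So a jump that takes $y_w$ above $\frac s4\sqrt{d_w}$ must start from a good state with $y_w\geq\frac s5\sqrt{d_w}$. Vertices are added at a total rate of at most $n^2$. By \eqref{near}, the expected number of such jumps up to time $t$ is at most $n^2te^{-\gamma^2}$. At time $0$, applying \eqref{initial} to $u$ gives
$$
\PP\left(y_w(\eta_0)>\tfrac s4\sqrt{d_w}\right)\leq e^{\gamma^2-\gamma s/8}\leq e^{-\gamma^2}.
$$
Summing over $w$ and adding \eqref{weight}, we conclude that
$$
\PP(\zeta\leq t)\leq(n+2)(1+n^2t)e^{-\theta^2s^2/3},
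$$
as required.
\end{proof}

\section{The epidemic threshold and the spectral radius}

We now pass from $\Lambda_s$ to $\lambda_1$ and $\Delta$. The range of $\epsilon$ in the next theorem always contains $(0,1]$, so the theorem includes \eqref{main}.

\begin{theorem}\label{radius}
If $0<\epsilon\leq(\Delta/\lambda_1)^{1/4}$ and $\beta\geq(1+\epsilon)/\lambda_1$, then for every $t\geq0$,
$$
\PP(\tau\leq t)\leq Cn^3(1+t)\exp\left(-c\epsilon^2\frac{\lambda_1^2}{\Delta}\right).
$$
\end{theorem}

\begin{proof}
We have $\Lambda_s\geq\lambda_1-s\sqrt\Delta$. Thus Theorem \ref{degrees} applies with
$$
s=\frac{\epsilon}{1+\epsilon}\cdot\frac{\lambda_1}{\sqrt\Delta},
$$
which settles the case $\epsilon\leq8$.

Let $\epsilon>8$. Let $f$ be the positive unit eigenvector of a component of $G$ with spectral radius $\lambda_1$, and order the vertices of this component so that $f$ is nonincreasing. The equation $\lambda_1f_v=\sum_{w\sim v}f_w$ shows that each vertex has at most $\lambda_1$ earlier neighbours.

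Split these vertices uniformly at random into two sets $X$ and $Y$. Keep an edge if its earlier end is in $X$ and its later end is in $Y$. Each edge is kept with probability $1/4$, so some outcome $H$ satisfies $\lambda_1(A_H)\geq\ip{f}{A_Hf}\geq\lambda_1/4$. The degrees of $H$ are at most $\Delta$ in $X$ and at most $\lambda_1$ in $Y$.

Put
$$
s=\frac{\epsilon\lambda_1}{32\sqrt\Delta},\qquad\nu=\frac{\lambda_1}{\epsilon},\qquad a=\nu+s\sqrt\Delta,\qquad b=\nu+s\sqrt{\lambda_1}.
$$
Since $\epsilon^2\leq\sqrt{\Delta/\lambda_1}$, we have $s\sqrt{\lambda_1}\leq\nu/32$. Therefore
$$
ab\leq\frac{33}{32}\left(\frac1{\epsilon^2}+\frac1{32}\right)\lambda_1^2\leq\frac{\lambda_1^2}{16}.
$$
A unit eigenvector for $\lambda_1(A_H)$ has squared norm $1/2$ on each of $X$ and $Y$. Divide it by $\sqrt a$ on $X$ and by $\sqrt b$ on $Y$. The resulting vector $h$ satisfies
$$
\ip{h}{A_Hh}=\frac{\lambda_1(A_H)}{\sqrt{ab}}\geq1\geq\ip{h}{(\nu I+sQ_H)h}.
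$$
Hence $\lambda_1(A_H-sQ_H)\geq\nu\geq1/\beta$. The result follows from Theorem \ref{degrees} applied to $H$, and monotonicity.
\end{proof}

Together with \eqref{sub}, this gives the sharp threshold.

\begin{corollary}\label{sharp}
Consider any sequence of graphs with $\lambda_1^2/(\Delta\log n)\to\infty$, and fix $0<\epsilon<1$. With probability tending to $1$,
\begin{align*}
\tau&\leq\frac{2\log n}{\epsilon}&&\text{if }\ \beta\leq\frac{1-\epsilon}{\lambda_1},\\
\tau&\geq\exp\left(c\epsilon^2\frac{\lambda_1^2}{\Delta}\right)&&\text{if }\ \beta\geq\frac{1+\epsilon}{\lambda_1}.
\end{align*}
The second bound grows faster than every power of $n$.
\end{corollary}

For a single graph, we define the \emph{epidemic threshold} by
$$
\beta_c=\inf\{\beta>0:\E\tau\geq n\}.
$$
Replacing $n$ by a larger fixed power of $n$ changes only the constant in the next statement.

\begin{corollary}\label{location}
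If $\lambda_1^3\geq C\Delta\log^2n$, and in particular if $\lambda_1\geq C\log^2n$, then
$$
1-\frac{1+\log n}{n}\leq\beta_c\lambda_1\leq1+\frac{C\sqrt{\Delta\log n}}{\lambda_1}.
$$
\end{corollary}

\begin{proof}
The lower bound follows from \eqref{sub}. For the upper bound, take $\epsilon=K\sqrt{\Delta\log n}/\lambda_1$ with a large absolute constant $K$. If $C\geq K^4$, the hypothesis gives $\epsilon\leq(\Delta/\lambda_1)^{1/4}$. Theorem \ref{radius} then gives $\PP(\tau\leq2n)\leq1/2$, so $\E\tau\geq n$. The special case follows from $\Delta\leq\lambda_1^2$.
\end{proof}

Under this hypothesis, $\lambda_1$ therefore determines $\beta_c$ up to a factor $O(\sqrt{\log n})$, however irregular the graph is.

\section{Final Remarks}

Complete bipartite graphs show that these results are sharp. For $K_{a,b}$ with $a\leq b$, we have $n=a+b$, $\Delta=b$, $\lambda_1=\sqrt{ab}$ and $\lambda_1^2/\Delta=a$.

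\begin{proposition}\label{bipartite}
Let $G=K_{a,b}$ with $a\leq b$. If $0<\epsilon\leq\frac1{12}\sqrt{b/a}$ and $\beta=(1+\epsilon)/\lambda_1$, then
$$
\E\tau\leq\left(4+\frac2\epsilon\right)\log\left(n+\frac n\epsilon\right)\exp\left(84\epsilon^2\frac{\lambda_1^2}{\Delta}\right).
$$
\end{proposition}

\begin{proof}
We use two standard properties of the contact process \cite{Lig}. First, increasing functions of $\xi_t$ are nonnegatively correlated. Second, by self-duality, $\PP(\tau\leq2t)=\PP(\xi_t\cap\xi_t'=\emptyset)$, where $\xi_t'$ is an independent copy of $\xi_t$.

Let $h_1(t)$ and $h_2(t)$ be the probabilities that a vertex of the part of size $a$, respectively $b$, is infected at time $t$. Applying the first property to $\xi_t'$ and then to $\xi_t$ gives
\begin{equation}\label{fkg}
\PP(\tau\leq2t)\geq\bigl(1-h_1(t)^2\bigr)^a\bigl(1-h_2(t)^2\bigr)^b.
\end{equation}
The same property gives the mean-field inequalities (compare \cite{VOK})
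$$
h_1'\leq-h_1+\beta b\max(1-h_1,0)\,h_2,\qquad h_2'\leq-h_2+\beta ah_1.
$$

Put $k=1+\min(\epsilon,1)$, $K=k(1+\epsilon)$ and $H(t)=\sqrt n\,e^{-(1-1/k)t}$. Let $T$ be the time at which $H$ equals $H_*=1-K^{-2}$. Then $T\leq(2+1/\epsilon)\log(n+n/\epsilon)$. The pair $(H,k\beta aH)$ satisfies the reverse differential inequalities on $[0,T]$, and both its entries are at least $1$ at time $0$. Each right side is nondecreasing in the other variable, so the comparison principle gives
$$
h_1(T)\leq H_*,\qquad h_2(T)\leq KH_*\sqrt{a/b}.
$$
Since $K-1\leq3\epsilon$, we have $KH_*\leq2(K-1)\leq6\epsilon$, and in particular $h_2(T)\leq1/2$. Thus
$$
-\log\bigl(1-h_1(T)^2\bigr)\leq\frac{H_*^2}{1-H_*}\leq36\epsilon^2,\qquad-\log\bigl(1-h_2(T)^2\bigr)\leq\frac{48\epsilon^2a}{b}.
$$
By \eqref{fkg}, $\PP(\tau\leq2T)\geq e^{-84\epsilon^2a}$. By monotonicity the same bound holds from every initial set, so the Markov property gives $\E\tau\leq2Te^{84\epsilon^2a}$.
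\end{proof}

Hence the exponent in \eqref{main} has the correct order. Taking $\epsilon=\frac1{20}\sqrt{(\log n)/a}$ gives $\E\tau\leq n^{0.71+o(1)}$, so every sufficiently large complete bipartite graph satisfies
$$
\beta_c\lambda_1\geq1+\frac{\sqrt{\Delta\log n}}{20\lambda_1}.
$$
This matches Corollary \ref{location} over the whole range from $\lambda_1=\sqrt\Delta$ to $\lambda_1=\Delta$. Choosing $a$ proportional to $\log n$ shows that superpolynomial survival in Corollary \ref{sharp} can fail if $\lambda_1^2/(\Delta\log n)$ is only assumed to exceed a large constant.

For a particular graph, Theorem \ref{degrees} can give more than Theorem \ref{radius}. If $f$ is a unit eigenvector for $\lambda_1$, then $\Lambda_s\geq\lambda_1-s\sum_vf_v^2\sqrt{d_v}$. So $\sqrt\Delta$ may be replaced by the weighted average $\sum_vf_v^2\sqrt{d_v}$ in \eqref{main} and in Corollary \ref{sharp}.

Because of the factor $n^3$, our bounds say nothing about graphs of bounded degree. We do not know whether this factor can be removed from Theorem \ref{degrees}. We have also not shown that, above the threshold, the infection probabilities stay close to the mean-field equilibrium of \cite{VOK} during the long period of survival.

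There is an analogous question for epidemics with permanent immunity, that is, for bond percolation. For convergent sequences of dense graphs, Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR} proved that a giant component appears at edge probability $1/\lambda_1$. Suppose only that $\lambda_1^2/\Delta\to\infty$, fix $0<\epsilon\leq1$, and keep each edge independently with probability $(1+\epsilon)/\lambda_1$. Does the resulting graph contain a path of length $c\epsilon^2\lambda_1^2/\Delta$ with probability tending to $1$?

\end{document}
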